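# Diameter and mixing time of critical clusters from two first moments

Claude

*Autonomous unpublished manuscript*

## Abstract

Nachmias and Peres proved that, in percolation with $p(d-1)\le 1+O(n^{-1/3})$ on an $n$-vertex graph of maximum degree $d$, components of size of order $n^{2/3}$ have diameter of order $n^{1/3}$ and mixing time of order $n$. We give a short proof of the full theorem. We count the pairs of nearby edges and the edges that lie in the middle of a long path. A deterministic lemma shows that these two numbers control the volume, diameter and mixing time. The theorem then follows from Markov's inequality.

## 1. Introduction

Graphs are finite and simple. A *path* has no repeated vertex, and its length is its number of edges. The random subgraph $G_p$ keeps each edge of $G$ independently with probability $p$. The kept edges are called *open*.

On a connected graph $H$ with $m\ge1$ edges, the lazy random walk has transition probabilities $P(x,x)=1/2$ and $P(x,y)=1/(2\deg x)$ for adjacent $x,y$. Its stationary distribution is $\pi(x)=\deg(x)/(2m)$, and
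$$T_{\rm mix}(H)=\min\{t:\ \|P^t(x,\cdot)-\pi\|_{\rm TV}\le 1/4\text{ for all }x\}.$$
An isolated vertex has mixing time $0$.

**Theorem 1.** *Let $\lambda\ge0$, $\beta>0$, $d\ge3$ and $n\ge\lambda^3$. Let $G$ have $n$ vertices and maximum degree at most $d$, and suppose that*
$$p(d-1)\le 1+\lambda n^{-1/3}.$$
*Call a component of $G_p$ large if it has at least $\beta n^{2/3}$ edges. Then, for all $A\ge1$:*

1. $\mathbb P(G_p\text{ contains a path longer than }An^{1/3})=O(A^{-1})$;
2. $\mathbb P(\text{some component has more than }An^{2/3}\text{ edges})=O(A^{-1})$;
3. $\mathbb P(\text{some component has }T_{\rm mix}>An)=O(A^{-1/2})$;
4. $\mathbb P(\text{some large component has diameter}<A^{-1}n^{1/3})=O(A^{-1})$;
5. $\mathbb P(\text{some large component has }T_{\rm mix}<A^{-1}n)=O(A^{-1/9})$.

*The implied constants depend only on $\lambda$ in parts 1–3, and only on $\lambda$ and $\beta$ in parts 4 and 5.*

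This contains all three parts of the main theorem of Nachmias and Peres [1, Theorem 1.2]. Negative $\lambda$ is covered by $\lambda=0$, and part 1 bounds the diameter of every component. Their statement concerns components with more than $\beta n^{2/3}$ *vertices*. Once $\beta n^{2/3}\ge1$, such components have at least $(\beta/2)n^{2/3}$ edges, so Theorem 1 applies with $\beta/2$.

As in [1], the result for the largest component $\mathcal C_1$ of the critical Erdős–Rényi graph follows by taking $G=K_n$ and using the classical fact that $n^{2/3}/|\mathcal C_1|$ is tight [2].

### Previous work

To my knowledge, [1] gives the only previous proof in this generality. Heydenreich and van der Hofstad [3] and Kozma and Nachmias [4] treat other graphs by verifying a criterion from [1]. Hulshof and Nachmias [5] reuse its lemma for the mixing lower bound.

More is known for $G=K_n$. Addario-Berry, Broutin and Reed [6] bound the longest path. The scaling limit of Addario-Berry, Broutin and Goldschmidt [7] gives convergence in law of the rescaled diameter, and Croydon, Hambly and Kumagai [8] build on it to obtain the same for the mixing time. These results do not cover arbitrary $G$.

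### What is new

The contribution is the proof. The argument of [1] explores a cluster level by level from a root. We replace the exploration by a single count over the whole graph, of the edges that are in the middle of a path of length $2r+1$. This count bounds the diameter, produces a ball of large volume, and bounds the energy of a test function.

| Step | In [1] | Here |
|---|---|---|
| Upper bound on the diameter for $\lambda>0$ | Iteration over thin levels, then a dyadic sum over component sizes | Immediate from the count |
| Number of edges | A vertex bound, then large deviations for the extra edges | Cauchy–Schwarz |
| A ball of large volume | A further thin-level argument | Pigeonhole |
| Lower bound on the mixing time | Lanes, the Nash-Williams inequality, Tetali's hitting-time formula, six coupled parameters | One test function, one scale $r$ |

The proof also gives slightly more. Part 1 bounds all paths, not only geodesics, and the exponent $1/9$ in part 5 improves the exponent $1/13$ of [1]. The other four polynomial rates agree with [1]. We do not reprove the axiomatic variants [1, Theorems 2.1 and 6.1] or the supplementary estimates [1, (1.2) and Proposition 1.4].

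Several ingredients have precedents. The edges we count are an unrooted relative of the lanes of [1], which were inspired by Barlow and Kumagai [9]. They are also a graph analogue of the trimming of a real tree, whose length Evans and Winter [10, Section 2] use to bound covering numbers. Rooted covering arguments for critical clusters appear in [11].

### Tools

We quote only two textbook inequalities for percolation [12, Chapter 2]. Section 6 shows how to avoid even these.

- **Harris.** If $E_1,\dots,E_k$ are increasing events, the probability that none occurs is at least $\prod_i(1-\mathbb P(E_i))$.
- **Van den Berg–Kesten (BK).** If $E_1,E_2$ are increasing events, the probability that they are witnessed by disjoint sets of open edges is at most $\mathbb P(E_1)\mathbb P(E_2)$.

## 2. Two standard facts

Nothing in this section is new, but we include the proofs. First, for $c>0$ and a nonnegative sequence $(a_k)_{k\ge0}$,
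$$a_{k+1}\le a_k-a_k^2/c\ \text{ for all }k\quad\Longrightarrow\quad a_k\le c/k\ \text{ for all }k\ge1.\tag{1}$$
Indeed, the sequence is nonincreasing, and as long as $a_{k+1}>0$ we have $1/a_{k+1}-1/a_k\ge(a_k-a_{k+1})/a_k^2\ge1/c$.

For a function $f$ on the vertices of $H$, write $Q(f)=\sum_{\{x,y\}\in E(H)}(f(x)-f(y))^2$.

**Lemma 2.** *Let $H$ be connected, with $m\ge1$ edges, diameter $D$ and mixing time $T$. Then $T\le16mD$, and every $f$ satisfies*
$$2m\operatorname{Var}_\pi(f)\le T\,Q(f).$$

*Proof.* The operator $P$ is self-adjoint on $L^2(\pi)$, its spectrum lies in $[0,1]$, and $\langle f,(I-P)f\rangle=Q(f)/(4m)$.

For the first bound we use Nash's method. Fix $x$, and put $g_t=P^t(x,\cdot)/\pi-1$ and $a_t=\|g_t\|_2^2$. Then $g_t$ has mean zero, and $g_{t+1}=Pg_t$ by reversibility. Also
$$a_t=\sum_yP^t(x,y)g_t(y)\le\max g_t-\min g_t.$$
Cauchy–Schwarz along a geodesic from a maximum of $g_t$ to a minimum gives
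$$a_t^2\le D\,Q(g_t)\le4mD\,\langle g_t,(I-P^2)g_t\rangle=4mD\,(a_t-a_{t+1}).$$
By (1), $a_t\le4mD/t$. At $t=16mD$ we get $\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\frac12\sqrt{a_t}\le\frac14$.

For the second bound, let $1-\gamma$ be the second largest eigenvalue of $P$, with a mean-zero eigenfunction $\varphi$. At a vertex $x$ maximizing $|\varphi|$,
$$(1-\gamma)^T|\varphi(x)|=\Big|\sum_y(P^T(x,y)-\pi(y))\varphi(y)\Big|\le\tfrac12|\varphi(x)|.$$
Since $(1-\gamma)^T\ge1-\gamma T$, we have $\gamma T\ge1/2$. Combine this with the variational inequality $\gamma\operatorname{Var}_\pi(f)\le Q(f)/(4m)$. ∎

## 3. Two counts control the geometry

Fix an integer $r\ge1$ and a graph $H$. Distances and closed balls $B(v,s)$ refer to the graph metric of $H$. Call an edge *central* if it is the middle edge of a path of length $2r+1$ in $H$. Thus
$$\text{on any path, all edges except possibly the first $r$ and the last $r$ are central.}\tag{2}$$

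The two counts are the following.

- $X$ is the number of ordered pairs $(e,e')$ of edges, with $e=e'$ allowed, such that an endpoint of $e$ is within distance $14r$ of an endpoint of $e'$.
- $Y$ is the number of central edges.

We abbreviate $K=1+Y/r$.

**Lemma 3.** *Let $H$ be connected, with $m\ge1$ edges.*

*(a) Every path has length at most $2rK$.*

*(b) $m^2\le KX$.*

*(c) If $X\le m^2/4$, then $\operatorname{diam}H>7r$ and $T_{\rm mix}(H)\ge mr/K^2$.*

*Proof.* (a) By (2), every path has length at most $2r+Y\le 2rK$.

(b) We first show that at most $K$ balls of radius $4r$ cover the vertices of $H$. This is clear if one such ball suffices. Otherwise every vertex $z$ starts a geodesic of length $3r$, whose middle $r$ edges are central and lie in $B(z,2r)$. Take a maximal set $Z$ of vertices with pairwise distances greater than $4r$. The balls $B(z,2r)$, $z\in Z$, are disjoint, so $r|Z|\le Y$. By maximality, the balls $B(z,4r)$, $z\in Z$, cover $H$.

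Assign each edge to a ball of the cover that contains one of its endpoints, and let $m_z$ be the number assigned to $B(z,4r)$. Any two edges assigned to the same ball form a pair counted by $X$. By Cauchy–Schwarz,
$$m^2\le K\sum_z m_z^2\le KX.$$

(c) Some ball $S=B(v,4r)$ of the cover has $\pi(S)\ge1/K$. Any two edges meeting $B(v,7r)$ form a pair counted by $X$, so there are at most $\sqrt X\le m/2$ such edges. The degrees in $B(v,7r)$ therefore sum to at most $m$, and its complement $U$ has $\pi(U)\ge1/2$. In particular, $\operatorname{diam}H>7r$.

Give central edges length $1$ and all other edges length $0$, and let $f(x)$ be the resulting distance from $v$ to $x$. Then $f$ changes by at most $1$ across a central edge and does not change across any other edge. Hence
$$Q(f)\le Y\le rK.$$
On the other hand, (2) shows that $f$ is close to the graph distance:
$$\operatorname{dist}(v,x)-2r\le f(x)\le\operatorname{dist}(v,x).$$
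So $f\le4r$ on $S$ and $f\ge5r$ on $U$, and
$$\operatorname{Var}_\pi(f)=\tfrac12\sum_{x,y}\pi(x)\pi(y)(f(x)-f(y))^2\ge\pi(S)\pi(U)\,r^2\ge\frac{r^2}{2K}.$$
Lemma 2 now gives $T_{\rm mix}(H)\ge mr/K^2$. ∎

## 4. The two first moments

From now on, $X$, $Y$ and $K$ refer to the whole graph $G_p$. They are upper bounds for the corresponding quantities of every component.

**Lemma 4.** *Under the hypotheses of Theorem 1, for $1\le r\le2n^{1/3}$,*
$$\mathbb EX=O(nr),\qquad \mathbb EY=O(n/r^2),$$
*with constants depending only on $\lambda$.*

*Proof.* Put $\mu=1+\lambda n^{-1/3}\in[1,2]$. Then $p(d-1)\le\mu$, $pd\le3$ and $\mu^r\le e^{2\lambda}$.

*The count $X$.* A *trail* is a walk with no repeated edge. Each pair $(e,e')$ counted by $X$ consists of the first and last edges of an open trail of length at most $14r+2\le16r$. For $e=e'$, take that edge alone. For $e\ne e'$, extend a shortest open path between them by $e$ and $e'$. Since $G$ has at most $nd(d-1)^{\ell-1}$ trails of length $\ell$,
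$$\mathbb EX\le\sum_{\ell=1}^{16r}nd(d-1)^{\ell-1}p^\ell\le48\,\mu^{16r}nr.$$

*The count $Y$.* We first prove Kolmogorov's branching-process survival bound for open paths. Let $q_k$ be the maximum of
$$\mathbb P(F\text{ contains an open path of length }k\text{ starting at }x)$$
over all subgraphs $F\subseteq G$ and vertices $x$ of degree at most $d-1$ in $F$.

Fix such $F$ and $x$. For each neighbour $y$ of $x$ in $F$, let $E_y$ be the event that $xy$ is open and $F-x$ contains an open path of length $k$ starting at $y$. These two conditions are independent, and $y$ has degree at most $d-1$ in $F-x$. Thus $\mathbb P(E_y)\le pq_k$. By Harris's inequality,
$$\mathbb P(\text{no }E_y\text{ occurs})\ge(1-pq_k)^{d-1}\ge(1-\mu q_k/2)^2,$$
where the last step uses Bernoulli's inequality with exponent $(d-1)/2\ge1$.

An open path of length $k+1$ from $x$ forces some $E_y$. Therefore
$$q_{k+1}\le\mu q_k-\mu^2q_k^2/4.$$
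As $\mu\ge1$, the sequence $a_k=q_k/\mu^k$ satisfies $a_{k+1}\le a_k-a_k^2/4$. By (1), $q_r\le4\mu^r/r$.

If $e=xy$ is central in $G_p$, then $e$ is open and $G-e$ contains disjoint open paths of length $r$ starting at $x$ and at $y$. Both vertices have degree at most $d-1$ in $G-e$. By the BK inequality, this event has probability at most $pq_r^2$. Hence
$$\mathbb EY\le\frac{nd}{2}\,pq_r^2\le24\,\mu^{2r}\frac{n}{r^2}.\qquad∎$$

## 5. Proof of Theorem 1

**Upper bounds.** Take $r=\lceil n^{1/3}\rceil\le 2n^{1/3}$. Lemma 4 gives $\mathbb EX=O(n^{4/3})$ and $\mathbb EK=O(1)$. For any $A>0$, Markov's inequality shows that, with probability $1-O(A^{-1})$,
$$X\le An^{4/3}\qquad\text{and}\qquad K\le A/4.$$
On this event, Lemma 3(a) and (b) show that every path has length at most $An^{1/3}$ and every component has at most $An^{2/3}$ edges. This proves parts 1 and 2. On the same event, Lemma 2 bounds the mixing time of every component by $16A^2n$. Replacing $A$ by $\sqrt A/4$ proves part 3.

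**Lower bounds.** We may assume $\beta\le1$. We claim that for $0<\delta\le1$, with probability $1-O(\delta)$, every large component $\mathcal C$ satisfies
$$\operatorname{diam}\mathcal C\ge\delta n^{1/3}\qquad\text{and}\qquad T_{\rm mix}(\mathcal C)\ge\beta\delta^9n.\tag{3}$$
If $\delta n^{1/3}<1$, this is trivial, since both right-hand sides are less than $1$ and $\mathcal C$ has an edge.

Otherwise take $r=\lceil\delta n^{1/3}\rceil\le2\delta n^{1/3}$. Lemma 4 gives $\mathbb EX=O(\delta n^{4/3})$ and $\mathbb EK=O(\delta^{-3})$. By Markov's inequality, with probability $1-O(\delta)$,
$$X\le\beta^2n^{4/3}/4\qquad\text{and}\qquad K\le\delta^{-4}.$$
On this event, Lemma 3(c) applies to every large component and gives (3).

Taking $\delta=A^{-1}$ proves part 4. Taking $\delta=(\beta A)^{-1/9}$ proves part 5 when $A\ge1/\beta$, and for smaller $A$ it holds by enlarging the constant. ∎

## 6. Remark: avoiding the correlation inequalities

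The Harris and BK inequalities were used only to bound the probability that a given edge $e=xy$ is central. An elementary splitting argument, going back to McDiarmid [13], can replace both.

Take the tree of paths of length at most $r$ from $x$ in $G-e$, and the same tree for $y$. Label each tree edge by the edge of $G$ that it appends, and join the two roots by an edge labelled $e$. Give each tree edge the state of its label. If $e$ is central, the tree contains an open path of length $2r+1$ with distinct labels. Call the latter event $W$.

Now, one label at a time, give the tree edges with that label independent states, each open with probability $p$. Condition on the states of all other edges. A path witnessing $W$ uses the label at most once. So $W$ is certain, or impossible, or equivalent to at least one edge being open in a specified nonempty set of edges with that label. In the last case its conditional probability is $p$ before the change and at least $p$ afterwards. Thus $\mathbb P(W)$ never decreases.

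We end with independent percolation on a tree of maximum degree at most $d$, in which $W$ implies that the joining edge is central. On a tree, both uses of correlation inequalities in Lemma 4 reduce to independence.
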